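\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4,hyperref}
\numberwithin{equation}{section}
\def\p{\partial}
\def\b{\bar}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Rigidity of Finsler--Einstein metrics]{Rigidity of Finsler--Einstein metrics and an optimal criterion for polystability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a closed Gauduchon manifold. Let $G$ be an upper semicontinuous, possibly degenerate, complex Finsler metric whose mean curvature is weakly bounded above by the Einstein constant of $E$. We prove that if one fibre of $G$ is stable in the sense of invariant theory, for instance if its unit ball has finite volume, then $E$ is polystable and $G$ is parallel for the Hermitian--Einstein connection. No weaker lower bound on the fibres implies even semistability. In particular, Kobayashi's Finsler--Einstein metrics are exactly the strongly pseudo-convex holonomy-invariant norms. For an arbitrary curvature bound, we determine the forced singularities of $G$ in terms of the Harder--Narasimhan polygon.
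\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A holomorphic vector bundle carries a Hermitian--Einstein metric precisely when it is polystable. Over closed K\"ahler manifolds this is the work of Narasimhan--Seshadri, Kobayashi, L\"ubke, Donaldson and Uhlenbeck--Yau \cite{UY}. Buchdahl and Li--Yau \cite{LY} extended it to Gauduchon manifolds; see \cite{LT}.

Kobayashi \cite{Ko} formulated an Einstein condition for complex Finsler metrics and asked for its algebro-geometric consequences. Feng, Liu and Wan \cite[Theorem 0.1]{FLW1} proved that a Finsler--Einstein bundle over a closed K\"ahler manifold is semistable. In \cite[Theorem 0.3]{FLW2} they improved the conclusion to polystability. More recently, Finski \cite{Fi1,Fi2} related approximate solutions on polarized fibrations to the Harder--Narasimhan slopes of direct images. Wu \cite[Theorem 5]{Wu2} showed that a Finsler metric with mean curvature of a definite sign can be replaced by a Hermitian one. Aikou \cite{Ai} introduced a stronger Einstein condition, from which Ge and Zhou \cite{GZ} deduce the complex Berwald property.

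The stability theorems above concern smooth strongly pseudo-convex metrics over a K\"ahler base. They leave two questions.

\smallskip
{\bf Problem:} \emph{What are the Finsler--Einstein metrics on a given bundle? How far may such a metric degenerate before it ceases to imply semistability?}
\smallskip

We answer both. Throughout, $(M,\omega)$ is a closed connected Gauduchon manifold of dimension $n$, so that $\p\b\p\omega^{n-1}=0$, and $E$ is a holomorphic vector bundle of rank $r\ge2$. We write $\Delta=\tr_\omega\sqrt{-1}\p\b\p$ and normalize slopes by
$$\lambda(\mathcal F)=\frac{2\pi n}{\operatorname{rk}\mathcal F}\,\frac{\int_Mc_1(\mathcal F)\wedge\omega^{n-1}}{\int_M\omega^n}.$$
A \emph{singular Finsler metric} is an upper semicontinuous function $G:E\to[0,\infty)$ with $G(tv)=|t|^2G(v)$ for $t\in\mathbb C$. We write $K(G)\le\kappa$ if $\Delta\log G(\sigma)\ge-\kappa$ weakly for all local holomorphic sections $\sigma$ (Definition \ref{weak}). Every Finsler--Einstein metric satisfies $K(G)\le\lambda(E)$.

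A \emph{pseudo-norm} on a complex vector space $V$ is a plurisubharmonic function $N\ge0$ with $N(tv)=|t|^2N(v)$. We call it \emph{stable} if, for every $C$, the set
$$\Big\{g\in SL(V):\ \sup_{|v|=1}N(gv)\le C\Big\}$$
is bounded. This holds whenever $\{N<1\}$ has finite volume (Lemma \ref{HM}). For $N=|P|^{2/d}$, with $P$ a homogeneous polynomial of degree $d$, it is Mumford's stability of $P$. If $K(G)\le\kappa$, then each $G_z=G|_{E_z}$ is a pseudo-norm.

\begin{thm}\label{A}
Let $G$ be a singular Finsler metric on $E$ with $K(G)\le\lambda(E)$. Suppose that $G_z$ is stable for one point $z\in M$. Then $E$ is polystable, and $G$ is invariant under the parallel transport of the Hermitian--Einstein connection.
\end{thm}

A pseudo-norm that dominates a stable one is stable. The next theorem therefore says that the hypothesis is the weakest possible lower bound on a fibre.

\begin{thm}\label{B}
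Let $N$ be a pseudo-norm on $\mathbb C^r$ which is not stable. There are a projective K\"ahler manifold, a non-semistable bundle $E$ of rank $r$ on it, and a continuous $G$ with $K(G)\le\lambda(E)$, such that $G_z\ge N$ in suitable linear coordinates on every fibre.
\end{thm}

On a polystable bundle no condition on the fibres is needed, and all solutions can be listed.

\begin{thm}\label{C}
Let $h$ be a Hermitian--Einstein metric on $E$, and let $\Hol$ be the closure of its holonomy group at $z_0\in M$.
\begin{enumerate}
\item The singular Finsler metrics with $K(G)\le\lambda(E)$ are exactly the parallel extensions of the $\Hol$-invariant pseudo-norms on $E_{z_0}$. The Finsler--Einstein metrics correspond to those which are smooth and strictly plurisubharmonic off the origin.
\item If all symmetric powers $S^kE$ are stable, every such $G$ is a constant multiple of $h$. Otherwise the Finsler--Einstein metrics form an infinite-dimensional family.
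\end{enumerate}
\end{thm}

In particular, over a closed base every Finsler--Einstein metric is complex Berwald, and Kobayashi's condition is equivalent to Aikou's (Remark \ref{aikou}).

Finally we allow any bundle and any bound $\kappa$. Let $\lambda_1\le\dots\le\lambda_r$ be the slopes of the Harder--Narasimhan quotients of $E$, repeated according to rank. Put $\lambda_j=\lambda_r$ for $j>r$, and set
$$N_\kappa(x)=\inf_{s\ge0}\ \max_{1\le i\le r}e^{s(\kappa-\lambda_i)}|x_i|^2,\qquad \mathcal P(c)=\int_0^c\lambda_{\lceil t\rceil}\,dt .$$

\begin{thm}\label{D}
\begin{enumerate}
\item If $K(G)\le\kappa$, then every fibre of $E$ has linear coordinates in which $G_z\le N_\kappa$.
\item Let $\kappa\ge\lambda_1$ and $\eta>0$. There is a continuous $G$ with $K(G)\le\kappa+\eta$ such that, for $z$ outside an analytic set of codimension at least two, $C_z^{-1}N_\kappa\le G_z\le C_zN_\kappa$ in suitable linear coordinates.
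\item Let $c>0$. Consider the numbers $\kappa$ for which some $G$ has $K(G)\le\kappa$ and has $G^{-c}$ integrable over the unit sphere of one fibre. Their infimum is $\mathcal P(c)/c$.
\end{enumerate}
\end{thm}

For $c>r$, such a $G$ therefore gives the sharp quantitative form of semistability
$$\lambda_r-\lambda(E)\le\frac{c}{c-r}\,\big(\kappa-\lambda(E)\big).$$

The main step is a Schwarz type lemma: if $G$ lies below the background metric of the Uhlenbeck--Yau continuity path, then it lies below the whole path. For Theorem \ref{D} we combine this with the asymptotics of the path found by Li, Zhang and Zhang \cite{LZZ}. The weak curvature bound is the subharmonicity of norms of Coifman--Semmes \cite{CS}, in the form used by Wu \cite{Wu1,Wu2}. The convexity argument is modelled on Kempf--Ness \cite{KN}. For metrics defined by polynomials, the instability flag of Ramanan--Ramanathan \cite{RR} and Nakayama's computations on projective bundles over curves \cite[Chapter IV]{Na} are algebraic precursors of Theorem \ref{D}. The relation between integrability and Mumford stability appears in \cite{Ha}.

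Section 1 collects the properties of singular Finsler metrics and of stable pseudo-norms. Section 2 contains the Schwarz type lemma, the polystability statement and the proof of Theorem \ref{D}. In Section 3 we prove Theorem \ref{C} by a strong maximum principle, and then Theorems \ref{A} and \ref{B}.

\section{A brief account of singular Finsler metrics}

Let $P(E)$ be the bundle of lines in $E$. For a smooth strongly pseudo-convex Finsler metric one has (cf. \cite[Section 1]{FLW1})
\begin{align}\label{dec}
\sqrt{-1}\p\b\p\log G=-\Psi+2\pi\omega_{FS}
\end{align}
on $P(E)$. The Kobayashi curvature $\Psi$ is horizontal. The form $\omega_{FS}$ is semipositive, and its kernel is the horizontal distribution of $G$. The metric is \emph{Finsler--Einstein} if $\tr_\omega\Psi$ is constant. The fibre integral of $(\sqrt{-1}\p\b\p\log G)^r$ changes by a $\p\b\p$-exact form when $G$ changes, so the constant is $\lambda(E)$, as in the K\"ahler case.

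For a Hermitian metric $h$ we write $h(v)=h(v,v)$ and denote the mean curvature endomorphism by $K(h)$. If $A$ is $h$-self-adjoint, we put $h^A(v,w)=h(e^Av,w)$.

\begin{defn}\label{weak}
A singular Finsler metric satisfies $K(G)\le\kappa$ if $\Delta\psi(z)\ge-\kappa$ whenever $\sigma$ is a local holomorphic section and $\psi$ is a $C^2$ function touching $\log G(\sigma)$ from above at $z$.
\end{defn}

Equivalently, if $\Delta f=\kappa$ locally, then $f+\log G(\sigma)$ is $\Delta$-subharmonic, possibly $\equiv-\infty$. We use the standard facts that the viscosity, classical and distributional notions of $\Delta$-subharmonicity agree, and that a subharmonic function equals its essential upper limit at every point (cf. \cite[Appendix A]{HL}).

By (\ref{dec}), for smooth strongly pseudo-convex $G$ the condition means $\tr_\omega\Psi\le\kappa$. For Hermitian $h$ it means $K(h)\le\kappa I$. It is preserved by finite maxima, decreasing limits and pull-back under holomorphic bundle maps. If $K(G_i)\le\kappa_i$, $a_i>0$ and $\sum a_i=1$, then $K(\prod G_i^{a_i})\le\sum a_i\kappa_i$.

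Since $\omega$ is Gauduchon, the equation $\Delta f=\varphi-\b\varphi$ is solvable for every smooth $\varphi$ with mean value $\b\varphi$. Multiplying a metric by $e^f$ turns an upper bound $\varphi$ for its mean curvature into the constant bound $\b\varphi$.

\begin{lemma}[{cf. \cite[Lemma 3.1]{Wu1}}]\label{psh}
If $K(G)\le\kappa$, then every $G_z$ is a pseudo-norm.
\end{lemma}
\begin{proof}
Trivialize $E$ near $z_0$, and let $\psi(v)$ touch $\log G(z_0,\cdot)$ from above at $v_0$. After adding $|v-v_0|^4$, the contact is strict. Then $\log G-\psi(v)-j|z-z_0|^2$ has local maxima at points $(z_j,v_j)\to(z_0,v_0)$. Testing with $\sigma(z)=v_j+t(z^1-z_j^1)\xi$ gives
$$t^2g^{1\b1}\psi_{i\b k}(v_j)\xi^i\b\xi^k+j\Delta|z-z_0|^2\ge-\kappa\quad\text{at }z_j.$$
Let $t\to\infty$ and then $j\to\infty$. The Levi form of $\psi$ at $v_0$ is semipositive. Hence $\log G_{z_0}$ is plurisubharmonic or $\equiv-\infty$.
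\end{proof}

The next lemma supplies our examples.

\begin{lemma}\label{model}
Let $q_1,\dots,q_r$ be continuous singular Finsler metrics with $K(q_i)\le w_i+\eta$, and let $\kappa\ge\min w_i$. Then
$$G=\inf_{s\ge0}\max_ie^{s(\kappa-w_i)}q_i$$
is continuous and $K(G)\le\kappa+\eta$.
\end{lemma}
\begin{proof}
Let $\Pi=\{a:\ a_i\ge0,\ \sum a_i=1,\ \sum a_iw_i\le\kappa\}$. Where all $q_i>0$, the minimax theorem gives
$$\log G=\max_{a_i\ge0,\ \sum a_i=1}\ \inf_{s\ge0}\sum_ia_i\big(\log q_i+s(\kappa-w_i)\big)=\max_{a\in\Pi}\sum_ia_i\log q_i .$$
Thus $G$ is the maximum of $\prod_{a_i>0}q_i^{a_i}$ over the finitely many vertices of $\Pi$. Replacing the numbers $q_i$ by $q_i+\delta$ and letting $\delta\downarrow0$ extends this identity to all points. Each product has $K\le\kappa+\eta$.
\end{proof}

Upper bounds pass from almost every fibre to every fibre.

\begin{lemma}\label{special}
Let $K(G)\le\kappa$ and let $h$ be a Hermitian metric. Suppose that for almost every $z$ there is a self-adjoint $A_z$, of uniformly bounded norm, with $G_z\le h^{sA_z}$ for all $s\ge0$. Then for every $z_0$ there is a limit $A=\lim A_{z_j}$, with $z_j\to z_0$, such that $G_{z_0}\le h^{sA}$ for all $s\ge0$.
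\end{lemma}
\begin{proof}
Trivialize $E$ near $z_0$, solve $\Delta f=\kappa$ there, and set $J(z)=\int_{|v|<1}G(z,v)\,dv$. The functions $e^fG(\cdot,v)$ with $|v|<1$ are subharmonic and locally uniformly bounded, so $e^fJ$ is subharmonic. Hence there are points $z_j\to z_0$, outside the exceptional null set, with $J(z_j)\to J(z_0)$. By upper semicontinuity and dominated convergence,
$$\int_{|v|<1}|G_{z_j}-G_{z_0}|=2\int_{|v|<1}(G_{z_j}-G_{z_0})_+-\big(J(z_j)-J(z_0)\big)\longrightarrow0.$$
Pass to a subsequence with $A_{z_j}\to A$. Then $G_{z_0}\le h^{sA}$ almost everywhere on $E_{z_0}$. By Lemma \ref{psh} and the sub-mean value inequality, this holds everywhere.
\end{proof}

Now let $N\not\equiv0$ be a pseudo-norm on a Hermitian space $(V,h)$. The function $|e^F|^2N=N(e^Fv)$ is plurisubharmonic for every holomorphic $F$, so $\log N$ is plurisubharmonic. For self-adjoint $A$ set
$$\Theta(A)=\log\max_{v\ne0}\frac{N(v)}{h^A(v)}.$$
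This is a finite continuous function of $A$.

\begin{lemma}\label{convex}
The function $t\mapsto\Theta(tA)$ is convex on $\mathbb R$.
\end{lemma}
\begin{proof}
For $\zeta\in\mathbb C$ we have $\Theta((\operatorname{Re}\zeta)A)=\max_{h(w)=1}\log N(e^{-\zeta A/2}w)$. This is a continuous supremum of subharmonic functions. It is therefore subharmonic, and it depends only on $\operatorname{Re}\zeta$.
\end{proof}

\begin{lemma}\label{HM}
A pseudo-norm $N\le h$ fails to be stable if and only if there is a traceless self-adjoint $A\ne0$ with $N\le h^{sA}$ for all $s\ge0$. In that case $\{N<1\}$ has infinite volume.
\end{lemma}
\begin{proof}
We may assume $N\not\equiv0$. Given $A$, the unbounded family $e^{-sA/2}$ shows that $N$ is not stable. Conversely, if $N$ is not stable, polar decomposition gives traceless $A_j$ with $|A_j|\to\infty$ and $\Theta(A_j)\le C$. Since $\Theta(0)\le0$, Lemma \ref{convex} gives $\Theta(sA_j/|A_j|)\le Cs/|A_j|$ for $0\le s\le|A_j|$. Any limit point $A$ of $A_j/|A_j|$ is as required.

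The ellipsoids $\{h^{sA}<1\}$ lie in $\{N<1\}$ and all have the same volume. Since $A$ has a positive eigenvalue, their intersections with any fixed ball have volume tending to zero. This is impossible inside a set of finite volume.
\end{proof}

\section{A Schwarz type lemma along the Uhlenbeck--Yau path}

Fix a Hermitian metric $h$ with $\tr K(h)=r\lambda(E)$; this can be arranged by a conformal change. Outside an analytic set $Z$ of codimension at least two, the Harder--Narasimhan filtration consists of subbundles. Split it $h$-orthogonally there, and let $\Phi$ act on each summand by the slope of the corresponding quotient. We use the following known facts.

\begin{thm}\label{UY}
For $0<\epsilon\le1$ there is a smooth traceless $h$-self-adjoint endomorphism $S_\epsilon$ with
$$K(h^{S_\epsilon})=\lambda(E)I-\epsilon S_\epsilon.$$
These solutions have the following properties.
\begin{enumerate}
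\item[(a)] $\epsilon\max_M|S_\epsilon|$ is bounded independently of $\epsilon$.
\item[(b)] If $\max_M|S_\epsilon|$ is bounded independently of $\epsilon$, then $E$ admits a Hermitian--Einstein metric.
\item[(c)] Along some sequence $\epsilon\to0$, $K(h^{S_\epsilon})\to\Phi$ in $L^2(h)$.
\end{enumerate}
\end{thm}

Existence, (a) and (b) are due to Uhlenbeck--Yau and Li--Yau; see \cite[Chapter 3]{LT} and \cite[Lemma 2.1]{LZZ}. Part (c) is \cite[Theorem 1.3]{LZZ}, and is needed only for Theorem \ref{D}.

By upper semicontinuity $G/h$ is bounded on $P(E)$. Multiplying $h$ by a constant does not change $S_\epsilon$, so we may assume $G\le h$.

\begin{prop}\label{schwarz}
Suppose $K(G)\le\kappa$ and $G\le h$. Put $T_\epsilon=S_\epsilon+\epsilon^{-1}(\kappa-\lambda(E))I$. Then
\begin{align}\label{bound}
G\le h^{tT_\epsilon}\qquad\text{for }0\le t\le1,\ 0<\epsilon\le1 .
\end{align}
\end{prop}
\begin{proof}
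Assume $G\not\equiv0$. Write $T=T_\epsilon$ and $k=h^T$. Then $T$ is $k$-self-adjoint and $K(k)=\kappa I-\epsilon T$. Let $m>0$ be the maximum of $G/k$ on $P(E)$, attained over a point $z_0$.

Take any $v\in E_{z_0}$ with $k(v)=1$ and $G(v)=m$. Choose a local holomorphic section $\sigma$ with $\sigma(z_0)=v$ and $\nabla^k\sigma(z_0)=0$. The function $\log m+\log k(\sigma)$ touches $\log G(\sigma)$ from above at $z_0$. Its Laplacian there is $-k(K(k)v,v)=-\kappa+\epsilon k(Tv,v)$. Hence
\begin{align}\label{sign}
k(Tv,v)\ge0\quad\text{for every such }v.
\end{align}

Let $\theta(t)=\Theta(tT(z_0))$ be the convex function associated with $G_{z_0}$, so that $\theta(1)=\log m$. For $t>1$ choose a maximizer $v_t$ of $G_{z_0}/h^{tT}$ with $k(v_t)=1$. Jensen's inequality gives
$$\theta(t)=\log G(v_t)-\log k\big(e^{(t-1)T}v_t,v_t\big)\le\theta(1)-(t-1)\,k(Tv_t,v_t).$$
The equality shows that $G(v_t)\to m$ as $t\downarrow1$. By upper semicontinuity, every limit point $v$ of $v_t$ has $G(v)=m$. Now (\ref{sign}) shows that the right derivative of $\theta$ at $1$ is nonpositive. By convexity,
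$$\log m=\theta(1)\le\theta(0)\le0.$$
This proves (\ref{bound}) for $t=1$ on all of $E$. Lemma \ref{convex}, applied in each fibre, gives the intermediate values of $t$.
\end{proof}

\begin{prop}\label{poly}
If $K(G)\le\lambda(E)$ and $E$ has no Hermitian--Einstein metric, then no fibre $G_z$ is stable.
\end{prop}
\begin{proof}
Assume $G\le h$. By Theorem \ref{UY}(b), $\max|S_\epsilon|\to\infty$ along a sequence. Put $u_\epsilon=\log\tr e^{S_\epsilon}$ and $m_\epsilon=\max u_\epsilon$. As $S_\epsilon$ is traceless, $m_\epsilon\to\infty$.

The identity is a holomorphic section of $\operatorname{Hom}((E,h),(E,h^{S_\epsilon}))$ with squared norm $e^{u_\epsilon}$. By Theorem \ref{UY}(a), the mean curvature of this bundle is uniformly bounded. Therefore $\Delta u_\epsilon\ge-C$. The function $m_\epsilon-u_\epsilon$ is nonnegative and has minimum zero. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along a finite chain of balls, bounds it uniformly in $L^1$. Hence $u_\epsilon/m_\epsilon\to1$ in $L^1$. Along a subsequence, it follows that $|S_\epsilon(z)|\to\infty$ for almost every $z$.

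For such $z$, let $A_z$ be a limit point of $S_\epsilon(z)/|S_\epsilon(z)|$. It is traceless and has norm one. Here $T_\epsilon=S_\epsilon$, and (\ref{bound}) with $t=s/|S_\epsilon(z)|$ gives $G_z\le h^{sA_z}$ for all $s\ge0$. By Lemma \ref{special}, every fibre has a traceless endomorphism of norm one with this property. Lemma \ref{HM} concludes the proof.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{D}]
(1) Assume $G\le h$. We have $\epsilon T_\epsilon=\kappa I-K(h^{S_\epsilon})$. By Theorem \ref{UY}(c), this tends to $\kappa I-\Phi$ almost everywhere along a sequence. Taking $t=s\epsilon$ in (\ref{bound}), we obtain for almost every $z$
$$G_z\le h^{s(\kappa I-\Phi(z))}\qquad(s\ge0).$$
Lemma \ref{special} gives such a bound at every point, with an endomorphism having the same eigenvalues. In an orthonormal eigenbasis it yields $G_z\le rN_\kappa$. Rescaling the coordinates removes the factor $r$.

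\smallskip
(2) Fix $i$. Let $\mathcal F$ be the step of the Harder--Narasimhan filtration formed by the slopes greater than $\lambda_i$, and let $p$ be its rank, possibly zero. Put
$$W=\Lambda^{p+1}E\otimes(\det\mathcal F)^{-1}.$$
Equip $W$ with the metric induced by $h^{S_\epsilon}$ and by a Hermitian--Einstein metric on $\det\mathcal F$. The sum of the $p+1$ largest of $\lambda_1,\dots,\lambda_r$ is $\lambda(\det\mathcal F)+\lambda_i$. So by Theorem \ref{UY}(c), the largest eigenvalue of the mean curvature of $W$ tends to $\lambda_i$ in $L^1$. For suitable $\epsilon$ it is bounded by a smooth function of mean value at most $\lambda_i+\eta$. A conformal change gives a metric on $W$ with $K\le(\lambda_i+\eta)I$.

Let $\sigma_i\in H^0(\Lambda^pE\otimes(\det\mathcal F)^{-1})$ be the section defined by $\mathcal F\subset E$, and set $q_i(v)=|v\wedge\sigma_i|_W^2$. Then $K(q_i)\le\lambda_i+\eta$. For $z\notin Z$, $q_i$ is a semipositive Hermitian form on $E_z$ with kernel $\mathcal F_z$. In eigencoordinates of $\Phi(z)$ it is thus comparable to $\max\{|x_j|^2:\lambda_j\le\lambda_i\}$.

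For $s\ge0$ the factor $e^{s(\kappa-\lambda_i)}$ is nonincreasing in $\lambda_i$. Hence $\max_ie^{s(\kappa-\lambda_i)}q_i$ is comparable to $\max_ie^{s(\kappa-\lambda_i)}|x_i|^2$, uniformly in $s$. Lemma \ref{model} with $w_i=\lambda_i$ provides $G$.

\smallskip
(3) By (1) and (2), it suffices to show that integrability of $N_\kappa^{-c}$ on the sphere implies $c\kappa\ge\mathcal P(c)$, and is implied by $c\kappa>\mathcal P(c)$. By homogeneity we may integrate over the shell $\{\frac12\le\max|x_i|^2\le1\}$ instead.

Put $\ell=\lambda_{\lceil c\rceil}$, so that $\mathcal P(c)=c\ell-\sum_{i\le r}(\ell-\lambda_i)_+$. For $s\ge0$ consider the part of the shell given by
$$|x_i|^2\le e^{-s(\ell-\lambda_i)_+}\quad(i<r),\qquad \tfrac12\le|x_r|^2\le1.$$
There $N_\kappa\le e^{s(\kappa-\ell)}$. The integral of $N_\kappa^{-c}$ is therefore at least a fixed positive multiple of $e^{s(\mathcal P(c)-c\kappa)}$. Letting $s\to\infty$ proves the first implication.

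If $c\kappa>\mathcal P(c)$, choose $c'>c$ with $c'\kappa\ge\mathcal P(c')$. For $i<r$ let $c'a_i$ be the length of $[0,c']\cap[i-1,i]$, and let $a_r=1-\sum_{i<r}a_i$. Then $\sum a_i\lambda_i=\mathcal P(c')/c'\le\kappa$. With $y_i=\max_{j\le i}|x_j|^2$ we have, on the shell,
$$N_\kappa=\inf_{s\ge0}\max_ie^{s(\kappa-\lambda_i)}y_i\ \ge\ \prod_iy_i^{a_i}\ \ge\ \tfrac12\prod_{i<r}|x_i|^{2a_i}.$$
Since $ca_i<1$ for $i<r$, the function $N_\kappa^{-c}$ is integrable.
\end{proof}

\section{Finsler--Einstein metrics on a polystable bundle}

Let $h$ be Hermitian--Einstein, with Chern connection $\nabla=d+\Gamma_\alpha dz^\alpha$, and write $\lambda=\lambda(E)$. The horizontal lifts are $\delta_\alpha=\p/\p z^\alpha-(\Gamma_\alpha v)^i\p/\p v^i$. We call a function on $E$ or $P(E)$ \emph{parallel} if it is invariant under parallel transport.

For a $C^2$ function $\psi$ on $P(E)$ define
$$L\psi([v])=\Delta(\psi\circ\sigma)(z)=g^{\alpha\b\beta}\p\b\p\psi(\delta_\alpha,\b\delta_\beta),$$
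where $\sigma$ is holomorphic, $\sigma(z)=v$ and $\nabla\sigma(z)=0$. Differentiating the coefficients of $\b\delta_\beta$ gives
$$g^{\alpha\b\beta}\delta_\alpha\b\delta_\beta\psi=L\psi+\overline{(K(h)v)^i}\,\frac{\p\psi}{\p\b v^i}=L\psi,$$
because $K(h)=\lambda I$ and $\psi$ is invariant under scaling. In particular, $L$ annihilates smooth parallel functions.

Suppose $K(G)\le\lambda$ and $G\not\equiv0$, and put $u=\log(G/h)$ on $P(E)$. The above section satisfies $\Delta\log h(\sigma)(z)=-\lambda$. Hence
\begin{align}\label{visc}
L\psi(y)\ge0\quad\text{whenever $\psi$ touches $u$ from above at $y$.}
\end{align}
The following lemma is Bony's strong maximum principle, adapted to (\ref{visc}).

\begin{lemma}\label{bony}
If $q$ is a smooth parallel function on $P(E)$, then the set $\Sigma$ where $u-q$ attains its maximum is invariant under parallel transport.
\end{lemma}
\begin{proof}
The set $\Sigma$ is closed. In a real coordinate chart, let $B$ be a closed ball with centre $x_0$ and radius $\rho$ which meets $\Sigma$ only at a boundary point $y$. We claim that the differential of $|x-x_0|^2$ vanishes on the horizontal space at $y$.

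Otherwise, for large $b$, the function $\chi=e^{-b|x-x_0|^2}-e^{-b\rho^2}$ has $L\chi>0$ on a small closed ball $D$ centred at $y$. On the compact set $\p D\cap B$ the function $u-q$ stays a definite amount below its maximum. On $\p D\setminus B$ we have $\chi<0$. Since $\chi(y)=0$, for small $\delta>0$ the function $u-q+\delta\chi$ attains its maximum over $D$ in the interior. At that point (\ref{visc}) gives $0\le L(q-\delta\chi)=-\delta L\chi$, a contradiction.

By \cite[Th\'eor\`eme 2.1]{Bo}, a closed set is invariant under the flow of a Lipschitz vector field which is orthogonal to the normals of all such exterior balls. We apply this to the horizontal lifts of vector fields on $M$.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{C}]
(1) We first show that $u$ is parallel. Let $Y_0\subset P(E_{z_0})$ be an orbit of $\Hol$, and let $Y\subset P(E)$ be the union of its parallel translates. Take a smooth nonnegative function on $P(E_{z_0})$ with zero set $Y_0$, average it over $\Hol$, and extend it by parallel transport. This gives a smooth parallel $q\ge0$ with zero set $Y$. We must show that $u$ is constant on $Y$, and may assume that $m=\max_Yu$ is finite.

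By Lemma \ref{bony}, the maximum set of $u-jq$ is closed and invariant under parallel transport. It therefore contains a point $y_j\in P(E_{z_0})$, together with all points $\tau gy_j$, where $g\in\Hol$ and $\tau$ is a parallel transport starting at $z_0$. Thus
$$u(\tau gy_j)\ge m+jq(y_j)\ge m.$$
Since $u$ is bounded above, $q(y_j)\to0$. So a subsequence of $y_j$ converges to some $y_\infty\in Y_0$. Upper semicontinuity gives $u(\tau gy_\infty)\ge m$. The points $\tau gy_\infty$ fill $Y$, so $u\equiv m$ on $Y$. Hence $G$ is parallel, and $G_{z_0}$ is a $\Hol$-invariant pseudo-norm.

Conversely, let $G$ be the parallel extension of an invariant pseudo-norm $N$. Suppose first that $N$ is smooth and strictly plurisubharmonic off the origin. Then $G=e^qh$ with $q$ smooth and parallel. Differentiating $\delta_\alpha G=0$ in $\b v^j$ gives
\begin{align}\label{berwald}
G_{\alpha\b j}=(\Gamma_\alpha v)^iG_{i\b j}.
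\end{align}
So $G$ and $h$ have the same horizontal distribution, and (\ref{dec}) gives $\tr_\omega\Psi=\lambda-Lq=\lambda$.

For general $N$, choose a smooth radial probability density $\chi$ with compact support on $\operatorname{End}E_{z_0}$, and put
$$N^\eta(v)=\int N(v+\eta Xv)\chi(X)\,dX+\eta h(v).$$
These are invariant pseudo-norms, smooth and strictly plurisubharmonic off the origin. They decrease to $N$ as $\eta\downarrow0$, because $X\mapsto N(v+Xv)$ is plurisubharmonic. Hence $K(G)\le\lambda$.

\smallskip
(2) Put $V=E_{z_0}$. The Hermitian--Einstein bundle $S^kE$ is stable if and only if $\Hol$ acts irreducibly on $S^kV$. Equivalently, every invariant Hermitian form $H$ on $S^kV$ is a multiple of $S^kh$.

A Hermitian form $H$ is determined by the function $H(v^k)/h(v)^k$ on $P(V)$. As $k$ and $H$ vary, these functions are dense in $C^0(P(V))$ by the Stone--Weierstrass theorem. Averaging over $\Hol$, we see that all $S^kE$ are stable if and only if every invariant continuous function is constant, that is, if and only if $\Hol$ is transitive on $P(V)$.

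In the transitive case, (1) shows that $G/h$ is constant. Otherwise there is a nonconstant smooth parallel function $q$ on $P(E)$. By (1), $e^{F(q)}h$ is then Finsler--Einstein for every smooth $F:\mathbb R\to\mathbb R$ of small $C^2$ norm.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{A}]
By Proposition \ref{poly}, $E$ has a Hermitian--Einstein metric, so it is polystable. By Theorem \ref{C}, $G$ is parallel.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{B}]
By Lemma \ref{HM}, in suitable linear coordinates
$$N(x)\le\sum_ie^{-sw_i}|x_i|^2\qquad(s\ge0),$$
where $\sum w_i=0$ and not all $w_i$ vanish. On $M=(\mathbb P^1)^r$, let $L_i$ be the pull-back of $\mathcal O(\operatorname{sgn}w_i)$ from the $i$-th factor. Take for $\omega$ a product of Fubini--Study metrics, scaled so that the standard metric of $L_i$ has mean curvature $w_i$. Then $E=\bigoplus L_i$ has $\lambda(E)=0$ and is not semistable. Apply Lemma \ref{model} with $q_i(v)=r|v_i|^2_{L_i}$ and $\kappa=\eta=0$. The resulting $G$ has $K(G)\le0$, and $G_z\ge N$ in unitary frames of the $L_i$.
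\end{proof}

For nondegenerate metrics, the opposite half of the Einstein equation is also sufficient. Write $K(G)\ge\kappa$ if, whenever a $C^2$ function $\psi$ touches $\log G$ from below at $v\in E_z\setminus\{0\}$, one has $\inf_\sigma\Delta(\psi\circ\sigma)(z)\le-\kappa$. The infimum is over local holomorphic sections through $v$. For smooth strongly pseudo-convex metrics this means $\tr_\omega\Psi\ge\kappa$.

\begin{cor}
Let $G$ be continuous and positive off the zero section, with $K(G)\ge\lambda(E)$. Then $E$ is polystable. If in addition every $G_z$ is plurisubharmonic, then $G$ is parallel.
\end{cor}
\begin{proof}
On $S^kE^*$ put $G_k(P)=\max_{v\ne0}|P(v)|^2/G(v)^k$. Let $P$ be a local holomorphic section, and let $\chi$ touch $\log G_k(P)$ from above at $z$. Then $\psi=(\log|P|^2-\chi)/k$ touches $\log G$ from below at a maximizing vector. Since $\Delta(\psi\circ\sigma)=-\Delta\chi/k$ for every $\sigma$ through that vector, we get $\Delta\chi(z)\ge k\lambda(E)$. Thus $K(G_k)\le\lambda(S^kE^*)$.

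Theorem \ref{A} for $G_1$ shows that $E^*$, and hence $E$, is polystable. By Theorem \ref{C} all $G_k$ are parallel. In the plurisubharmonic case, Siciak's theorem \cite[Theorem 5.1.6]{Kl} states that $G(v)=\sup_{k,\,P\neq0}\big(|P(v)|^2/G_k(P)\big)^{1/k}$. So $G$ is parallel.
\end{proof}

\begin{rem}\label{aikou}
By Theorem \ref{A} and (\ref{berwald}), the nonlinear connection of a Finsler--Einstein metric is the linear connection $\nabla$. This is the complex Berwald property. The horizontal part of its Finsler curvature is then the curvature of $\nabla$, whose $\omega$-trace is $\lambda(E)I$. This is Aikou's Einstein condition.
\end{rem}

\begin{rem}
Feng, Liu and Wan \cite{FLW1} ask whether semistable bundles admit Finsler--Einstein metrics, and \cite{FLW2} excludes smooth ones unless the bundle is polystable. By Theorem \ref{A}, on such a bundle even a singular metric with $K(G)\le\lambda(E)$ has no stable fibre. We do not classify these degenerate metrics. Theorem \ref{D} does give a singular counterpart of semistability: for any fixed $c>r$, $E$ is semistable if and only if the infimum in part (3) equals $\lambda(E)$.
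\end{rem}

\begin{thebibliography}{99}
\bibitem{Ai} T. Aikou, \emph{Einstein--Finsler vector bundles}, Publ. Math. Debrecen 51 (1997), 363--384.
\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.
\bibitem{CS} R. Coifman, S. Semmes, \emph{Interpolation of Banach spaces, Perron processes, and Yang--Mills}, Amer. J. Math. 115 (1993), 243--278.
\bibitem{FLW1} H. Feng, K. Liu, X. Wan, \emph{A Donaldson type functional on a holomorphic Finsler vector bundle}, Math. Ann. 369 (2017); arXiv:1507.01217.
\bibitem{FLW2} H. Feng, K. Liu, X. Wan, \emph{Geodesic-Einstein metrics and nonlinear stabilities}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1710.10243.
\bibitem{Fi1} S. Finski, \emph{Lower bounds on fibered Yang--Mills functionals: generic nefness and semistability of direct images}, arXiv:2402.08598.
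\bibitem{Fi2} S. Finski, \emph{About Wess--Zumino--Witten equation and Harder--Narasimhan potentials}, arXiv:2407.06034.
\bibitem{GZ} X. Ge, X. Zhou, \emph{On strongly pseudoconvex K\"ahler--Berwald manifolds}, arXiv:2611.21573.
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Ha} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.
\bibitem{HL} F. R. Harvey, H. B. Lawson, \emph{Potential theory on almost complex manifolds}, Ann. Inst. Fourier 65 (2015), 171--210.
\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem{Kl} M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.
\bibitem{Ko} S. Kobayashi, \emph{Complex Finsler vector bundles}, Contemp. Math. 196 (1996), 145--153.
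\bibitem{LZZ} C. Li, C. Zhang, X. Zhang, \emph{Mean curvature positivity and rational connectedness}, arXiv:2112.00488.
\bibitem{LY} J. Li, S.-T. Yau, \emph{Hermitian--Yang--Mills connection on non-K\"ahler manifolds}, in: Mathematical Aspects of String Theory, World Scientific, 1987, 560--573.
\bibitem{LT} M. L\"ubke, A. Teleman, \emph{The Kobayashi--Hitchin Correspondence}, World Scientific, 1995.
\bibitem{Na} N. Nakayama, \emph{Zariski-decomposition and Abundance}, MSJ Memoirs 14, 2004.
\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.
\bibitem{UY} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.
\bibitem{Wu1} K.-R. Wu, \emph{A Wess--Zumino--Witten type equation in the space of K\"ahler potentials in terms of Hermitian--Yang--Mills metrics}, Anal. PDE 16 (2023); arXiv:2001.08623.
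\bibitem{Wu2} K.-R. Wu, \emph{Mean curvature of direct image bundles}, arXiv:2508.00820.
\end{thebibliography}
\end{document}
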